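\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hc}{{\mathcal H}_c}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dr}{\partial_{|x|}}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\Hh}{\dot H^{1/2}_V}
\newcommand{\step}[1]{\par\medskip{\em #1}\par\smallskip\noindent\ignorespaces}

\title[Asymptotic identities without wave operators]
{Asymptotic identities for Schr\"odinger equations without wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
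We consider the initial value problem
$$i\partial_tu+\Delta u-V(x)u=0,\qquad u(0)=f,\qquad (t,x)\in\R\times\R^n.$$
Vega and Visciglia found a family of exact space--time identities for its solutions when $V$ is nonnegative and short--range. We prove them on the continuous subspace for potentials that need only be small on large dyadic shells, with no summability and no sign condition. The class contains long--range potentials and potentials with purely singular continuous spectrum. It contains every $V=o(1/|x|)$, and this rate cannot be relaxed to $h(|x|)/|x|$ for any $h\to\infty$. For repulsive potentials tending to zero at any rate, we show that the local smoothing estimate becomes an identity on large balls, for all data in $\Hh$, in every dimension $n\neq2$. For $n=2$ this is false, and we find the sharp low frequency exponent that restores it.
\end{abstract}

\maketitle

\section{Introduction}

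This paper concerns the long time behaviour of the solutions to
\begin{equation}\label{cau}
i\partial_tu+\Delta u-V(x)u=0,\qquad u(0)=f,\qquad (t,x)\in\R\times\R^n,
\end{equation}
where $V$ is real and bounded. The operator $H=-\Delta+V$ is self--adjoint on $H^2(\R^n)$, and $u(t)=e^{-itH}f$. Conservation of mass and energy gives $\|u(t)\|_{H^1}\le C\|f\|_{H^1}$. We denote by $\Hc$ the orthogonal complement of the eigenfunctions of $H$. If the spectral measure of $f$ is carried by $[0,\infty)$, we put
$$\|f\|_{\dot H^s_V}=\|H^{s/2}f\|_{L^2}.$$

Vega and Visciglia \cite{VV} computed exactly the space--time integrals that appear in Morawetz type estimates for \eqref{cau}, extending the results of \cite{LP,VV0} for $V=0$. They assume that $f\in C_0^\infty$, that
\begin{equation}\label{SR}
0\le V(x)\le C\xx^{-1-\ep},
\end{equation}
and that either $\dr V\le0$ or $|x|\dr V\to0$. Their proof uses the completeness of the wave operators.

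We shall work under weaker assumptions, which do not imply that wave operators exist. We call $V$ \emph{admissible} if $V=V_0+V_1$, where $V_0,V_1$ are real, bounded and satisfy the following conditions. The first part obeys a one--sided bound in the sense of distributions:
\begin{equation}\label{long}
x\cdot\nabla V_0\le W,\qquad 0\le W\in L^\infty,\qquad
\lim_{|x|\to\infty}\big(|V_0(x)|+W(x)\big)=0.
\end{equation}
The second part satisfies $\int_{|y-x|<1}|V_1(y)|\,dy\to0$ as $|x|\to\infty$, and is small on each large dyadic shell. Namely, if
$$H_0=-\Delta+V_0,\qquad A_R=\{R/4\le|x|\le4R\},\qquad w_R=|V_1|^{1/2}\one_{A_R},$$
then for every compact $I\subset(0,\infty)$
\begin{equation}\label{shell}
\lim_{R\to\infty}\ \sup_{\la\in I}\big\|w_R\,(H_0-\la-i/R)^{-1}w_R\big\|_{L^2\to L^2}=0.
\end{equation}
No rate is required in these limits. We check in section \ref{ident} that $V$ is admissible in each of the following cases:
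\begin{equation}\label{exa}
V=V_0+V_1,\quad V_0\hbox{ as in \eqref{long}},\quad\lim_{|x|\to\infty}|x|V_1(x)=0;
\end{equation}
\begin{equation}\label{exb}
\lim_{R\to\infty}\int_{R<|x|<2R}|V|^{\frac{n+1}2}\,dx=0.
\end{equation}
For admissible $V$ the essential spectrum of $H$ is $[0,\infty)$, so $\sqrt H$ is defined on $H^1\cap\Hc$. Here is our main result.

\begin{thm}\label{main}
Let $n\ge1$, let $V$ be admissible and let $f\in H^1\cap\Hc$. Let $\psi$ be a real radial function with $\nabla\psi,D^2\psi,\Delta^2\psi\in L^\infty$, such that $\psi'(\infty)=\lim_{|x|\to\infty}\dr\psi$ exists. Then
\begin{equation}\label{identity}
\lim_{T\to\infty}\int_{-T}^T\!\int\Big[\nabla\bar u\,D^2\psi\,\nabla u-\big(\Delta^2\psi+2\dr V\dr\psi\big)\frac{|u|^2}4\Big]dx\,dt=\psi'(\infty)\|f\|_{\Hh}^2,
\end{equation}
where $\int\dr V\dr\psi|u|^2dx$ means $-\int V\operatorname{div}(|u|^2\nabla\psi)\,dx$. If in addition $|x|^{1/2}f\in L^2$, then
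\begin{equation}\label{moment}
\lim_{t\to\pm\infty}\int\frac{|x|}{|t|}|u(t,x)|^2dx=2\|f\|_{\Hh}^2.
\end{equation}
\end{thm}

\begin{remark}
If $V\ge0$ and $V=o(1/|x|)$, then $\Hc=L^2$ by Kato's theorem on the absence of positive eigenvalues (see \cite[Theorem XIII.58]{RS}). Hence theorem \ref{main} contains \cite[Theorem 1.1]{VV}, and neither of the conditions on $\dr V$ imposed there is needed. In \cite{VV} time runs in the opposite direction, which does not affect \eqref{identity}. The coefficient of $\dr V\dr\psi$ is printed there as $4$; the computation \eqref{virial} below gives $2$.
\end{remark}

\begin{remark}
The closest earlier result is the theorem of Enss \cite{En} on asymptotic observables. It covers two--sided conditions of the type $|x||V_1|+|V_0|+|x\cdot\nabla V_0|\to0$, under which \eqref{identity} can be deduced from it. Our use of the dilation identity together with the RAGE theorem comes from that work. Propagation estimates at the same level of regularity are proved in \cite{GM} and, on the lattice, in \cite{DZ}. For $V\in L^{(n+1)/2}$ asymptotic completeness is proved in \cite{IS}. Condition \eqref{exb} asks only that the dyadic pieces of this norm tend to zero, and it allows $|x|V$ and $x\cdot\nabla V$ to be unbounded. The new ingredient that handles \eqref{shell} is the corrector of lemma \ref{corr}.
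\end{remark}

\begin{remark}\label{pearson}
Let $n=1$ and $V(x)=\sum_ja_j\omega(|x|-x_j)$, where $\omega\ge0$ is a nonzero bounded function with compact support, $0\le a_j\to0$, $\sum a_j^2=\infty$ and $x_j/x_{j+1}\to0$. The spectrum of $H$ is purely singular continuous \cite{Pe,KLS}. Nevertheless \eqref{exb} holds, and so \eqref{identity} is true for every $f\in H^1$.
\end{remark}

One may ask whether \eqref{identity} holds on $\Hc$ for every potential that tends to zero. It does not, and the rates in \eqref{long} and \eqref{exa} are optimal up to a factor of arbitrarily slow growth.

\begin{thm}\label{sharp}
Let $n\ge1$ and let $h$ be a positive nondecreasing function with $h(r)\to\infty$. There is a bounded radial potential $V$, tending to zero, with
$$|V(x)|+|\nabla V(x)|\le\frac{h(|x|)}{|x|}\quad\hbox{for large }|x|,$$
and there are $0\neq f\in H^2\cap\Hc$ and $T_j\to\infty$ such that $u(\pm T_j)\to f$ in $H^2$. In particular \eqref{identity} fails for every $\psi$ with $\psi'(\infty)\neq0$.
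\end{thm}

\begin{remark}
Singular continuous spectrum at this rate of decay was first constructed, on the half--line, by Kiselev \cite{Ki}. We need a recurrent solution, which we obtain by the Gelfand--Levitan method \cite{GL}. With $h$ constant the same method gives a positive eigenvalue, so $V=O(1/|x|)$ does not suffice for \eqref{identity} to hold for all data of positive energy. We do not settle whether it suffices for all $f\in H^1\cap\Hc$.
\end{remark}

We turn to the local smoothing estimate. For $n\ge4$, and $V$ satisfying \eqref{SR} and $\dr V\le0$, it is proved in \cite{VV} that
$$\lim_{R\to\infty}\frac1R\int_{-\infty}^\infty\int_{|x|<R}|\dr u|^2dx\,dt=\|f\|^2_{\Hh}.$$
For $n=3$ that paper gives a lower bound, with the constant $\frac12$ and an additional term $R^{-2}|u|^2$ in the integrand. The dimensions $n=1,2$ are not treated. Our next result says that the sharp lower bound is a general fact.

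\begin{thm}\label{lower}
Let $n\ge1$ and $f\in H^1$.

{\rm(a)} For every bounded $V\ge0$,
\begin{equation}\label{lowera}
\liminf_{R\to\infty}\frac1R\int_{-\infty}^\infty\int_{|x|<R}\big(|\nabla u|^2+V|u|^2\big)dx\,dt\ge\|f\|^2_{\Hh}.
\end{equation}
If $V\to0$ at infinity, the term $V|u|^2$ may be omitted.

{\rm(b)} If $V$ is admissible and $f\in\Hc$, then
\begin{equation}\label{lowerb}
\lim_{K\to\infty}\lim_{R\to\infty}\frac1R\int_{|t|<KR}\int_{|x|<R}|\dr u|^2dx\,dt=\|f\|^2_{\Hh}.
\end{equation}
\end{thm}

The restriction $|t|<KR$ cannot be dropped in general. Indeed, if $\int\int_{|x|<R}|\nabla u|^2$ is finite for all $R$, then $\langle g,u(t)\rangle\in L^2_t$ for a dense set of $g$, so the spectral measure of $f$ is absolutely continuous. This never happens in remark \ref{pearson} unless $f=0$.

We now consider repulsive potentials, with no assumption on the rate of decay:
\begin{equation}\label{rep}
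x\cdot\nabla V\le0\ \hbox{ in the sense of distributions},\qquad\lim_{|x|\to\infty}V(x)=0.
\end{equation}
Such a potential is nonnegative and admissible. We let $\Hh$ be the completion of $H^1$ in the norm above; for data in this space $\nabla u$ is defined by density through \eqref{upper}.

\begin{thm}\label{equal}
Assume \eqref{rep}.

{\rm(a)} If $n\neq2$, then for every $f\in\Hh$
\begin{equation}\label{upper}
\sup_{R>0}\frac1R\int_{-\infty}^\infty\int_{|x|<R}|\nabla u|^2dx\,dt\le C\|f\|^2_{\Hh},
\end{equation}
with $C$ depending only on $n$, and
\begin{equation}\label{limit}
\lim_{R\to\infty}\frac1R\int_{-\infty}^\infty\!\int_{|x|<R}\!|\dr u|^2dx\,dt=
\lim_{R\to\infty}\frac1R\int_{-\infty}^\infty\!\int_{|x|<R}\!|\nabla u|^2dx\,dt=\|f\|^2_{\Hh}.
\end{equation}

{\rm(b)} If $n=2$ and $V\le C\xx^{-\rho}$ with $0<\rho\le2$, then \eqref{limit} holds for every $f\in\Hh\cap\dot H_V^{1/2-1/\rho}$.
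\end{thm}

The dimension two is a true exception, and the exponent in (b) is sharp.

\begin{thm}\label{plane}
Let $n=2$ and $0<\rho<2$. There is a smooth radial potential, nonincreasing in $|x|$, with $0<V\le C\xx^{-\rho}$, and there is a function $f$ that belongs to $H^m$ for every $m$ and to $\dot H^s_V$ for every $s>\frac12-\frac1\rho$, such that
$$\int_{-\infty}^\infty\int_{|x|<R}|\nabla u|^2dx\,dt=\infty\qquad\hbox{for every }R>0.$$
\end{thm}

\begin{remark}
For $\rho>1$ this potential satisfies the assumptions made in \cite{VV}. For $n\ge3$ the bound \eqref{upper} goes back to \cite{BRV}, and smoothing estimates for repulsive potentials to Lavine \cite{La}. Resolvent bounds under a strict form of repulsivity are proved on the half--line in \cite{CD} and for $n\ge3$ in \cite{LLST}, where the planar case is recorded as open. The potential of theorem \ref{plane} is constant on large annuli, so it does not satisfy that strict condition.
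\end{remark}

Section \ref{asym} describes the asymptotic behaviour of the solutions for admissible potentials, and theorem \ref{main} is deduced from it in section \ref{ident}. Theorems \ref{sharp}, \ref{lower}, \ref{equal} and \ref{plane} are proved in sections \ref{secsharp}, \ref{seclower}, \ref{secequal} and \ref{secplane} respectively.

\medskip

\noindent{\bf Notations.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\R^n)$, $B_R=\{|x|<R\}$ and $\xx=(1+|x|^2)^{1/2}$. The spectral projection of $H$ on a set $I$ is $E_I$, and $\mu_f(I)=\|E_If\|^2$. Integrals without limits are over the whole space or the whole time axis. A hat denotes the Fourier transform in time, $\hat U(\la)=\int e^{i\la t}U(t)\,dt$.

We fix a real Schwartz function $\theta$ with $\theta\ge1$ on $[-1,1]$ and $\operatorname{supp}\hat\theta\subset[-1,1]$. Given a solution $u$ and $T>0$ we put
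\begin{equation}\label{cut}
U=\theta(t/T)u,\qquad F=\frac iT\,\theta'(t/T)u,\qquad\hbox{so that}\qquad(\la-H)\hat U(\la)=\hat F(\la).
\end{equation}
If $f=E_If$ with $I$ compact, then $\hat U(\la)=T\hat\theta(T(\la-H))f$ and $\hat F(\la)$ vanish for $\la\notin I+[-1/T,1/T]$.

\section{Asymptotic behaviour of solutions}\label{asym}

The aim of this section is the following substitute for asymptotic completeness.

\begin{prop}\label{rad}
Let $V$ be admissible and $f\in H^1\cap\Hc$. As $t\to\pm\infty$ we have $u(t)\rightharpoonup0$ in $H^1$ and
\begin{equation}\label{rad1}
\Big\|\nabla u(t)\mp i\frac x{|x|}\sqrt H\,u(t)\Big\|\to0.
\end{equation}
Moreover, for every $f\in\Hc$ and every bounded continuous $\varphi$ on $[0,\infty)$,
\begin{equation}\label{rad2}
\Big\|\varphi\Big(\frac{|x|}{2|t|}\Big)u(t)-\varphi(\sqrt H)u(t)\Big\|\to0.
\end{equation}
\end{prop}

We use two classical tools. The first is the RAGE theorem \cite[Theorem XI.115]{RS}: if $f\in H^1\cap\Hc$ and $\mathcal K:H^1\to L^2$ is compact, then
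\begin{equation}\label{rage}
\int_{-T}^T\|\mathcal Ku(t)\|^2dt=o(T).
\end{equation}
By the Rellich and Sobolev theorems, it applies to multiplication by $\one_{B_R}$, by $W$ and by an admissible $V$.

The second is the virial identity. For real $\psi$ with $\nabla\psi,D^2\psi,\Delta^2\psi\in L^\infty$ set
$$\M_\psi(v)=\operatorname{Im}\int\bar v\,\nabla v\cdot\nabla\psi\,dx,\qquad\A_\psi v=\nabla\psi\cdot\nabla v+\tfrac12(\Delta\psi)v,$$
$$Q^V_\psi(v)=\int\Big[\nabla\bar v\,D^2\psi\,\nabla v-\tfrac14\Delta^2\psi\,|v|^2+\tfrac12V\operatorname{div}(|v|^2\nabla\psi)\Big]dx.$$
Both quadratic forms are continuous on $H^1$. Integration by parts gives $\operatorname{Re}\langle Hv,\A_\psi v\rangle=Q_\psi^V(v)$ for $v\in H^2$. Hence, if $v\in C_tH^2\cap C^1_tL^2$ and $(i\partial_t-H)v=G$, then
\begin{equation}\label{virial}
\frac d{dt}\M_\psi(v)=2\operatorname{Im}\int\partial_t\bar v\,\A_\psi v\,dx=2Q^V_\psi(v)+2\operatorname{Re}\langle G,\A_\psi v\rangle.
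\end{equation}

Our first lemma is a standard maximal velocity bound. The proof follows the method of \cite{CGT}.

\begin{lem}\label{speed}
Let $V\ge-c$ be bounded, with $c\ge0$. If $\Lambda\ge0$, $f=E_{(-\infty,\Lambda]}f$ and $\sigma>2\sqrt{\Lambda+c}$, then
$$\lim_{T\to\infty}\ \sup_{|t|\le T}\|u(t)\|_{H^1(|x|>\sigma T)}=0.$$
\end{lem}

\begin{proof}
Put $D=\sqrt{H+c}$ and choose $2\sqrt{\Lambda+c}<2\kappa<\sigma_1<\sigma_2<\sigma$. Let $\omega\in C_0^\infty(-\kappa,\kappa)$ be even and equal to $1$ on $[0,\sqrt{\Lambda+c}]$. Then $u(t)=e^{ict}\omega(D)e^{-itD^2}f$ and
$$\omega(D)e^{-itD^2}=\int a_t(s)\cos(sD)\,ds,\qquad a_t(s)=\frac1{2\pi}\int\omega(k)e^{i(sk-tk^2)}dk.$$
Two integrations by parts give $|a_t(s)|\le Cs^{-2}$ for $|t|\le T$ and $|s|\ge\sigma_1T$. The wave propagator $\cos(sD)$ enlarges supports by at most $|s|$. Thus, if $g$ has compact support, the norm of $\omega(D)e^{-itD^2}g$ in $L^2(|x|>\sigma_2T)$ is $O(1/T)$. Approximating $f$ by such $g$, we see that $\|u(t)\|_{L^2(|x|>\sigma_2T)}\to0$ uniformly in $|t|\le T$. Since $u(t)$ is bounded in $H^2$, a cutoff and an integration by parts give the bound for the gradient.
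\end{proof}

In the rest of the section $V$ is admissible and $0\neq f=E_If\in\Hc$, where $I\subset(0,\infty)$ is a compact interval. We fix $\sigma>2(\max I+\|V\|_\infty)^{1/2}$ and a radial $\chi\in C_0^\infty(B_2)$, with $0\le\chi\le1$ and $\chi=1$ on $B_1$. We let $\psi_T$ be a radial function such that
$$\nabla\psi_T=x\,\chi\big(x/\sigma T\big).$$
Then $|D^2\psi_T|\le C$, $|\Delta^2\psi_T|\le CT^{-2}$, and $D^2\psi_T$ is the identity on $B_{\sigma T}$.

We have no control on the commutator of $V_1$ with $\A_{\psi_T}$. The next lemma removes $V_1$ from the equation by a small change of the unknown. On the shell $|x|\sim R$ the correction solves the equation for $H_0$ with source $V_1u$ and damping $1/R$.

\begin{lem}\label{corr}
Let $0<\ep\le\frac12$. For all large $T$ there is $e\in C^1([0,T];H^2)$ such that $G=(i\partial_t-H_0)(u-e)$ satisfies
\begin{equation}\label{corr1}
\int_0^T\Big(\|e\|_{H^1}^2+\|\xx G\|^2_{L^2(B_{2\sigma T})}\Big)dt\le C\ep T+o(T),
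\end{equation}
and
\begin{equation}\label{corr2}
\sup_{0\le t\le T}\big|\M_{\psi_T}(u-e)-\M_{\psi_T}(u)\big|\le C\sqrt\ep\,T.
\end{equation}
The constant $C$ does not depend on $\ep$ or $T$.
\end{lem}

\begin{proof}
Let $U,F$ be as in \eqref{cut}. For large $T$ their Fourier transforms are supported in a fixed compact interval $I'\subset(0,\infty)$. Put $S_R=(H_0-\la-i/R)^{-1}$. By \eqref{shell} there is a dyadic number $R_0\ge4$ such that $\|w_RS_Rw_R\|\le\ep$ for $R\ge R_0$ and $\la\in I'$. Since $S_R^*S_R=S_RS_R^*=R\operatorname{Im}S_R$, we get, as in Kato's theory of smooth perturbations \cite{Ka},
\begin{equation}\label{kato}
\|w_RS_R\|+\|S_Rw_R\|\le2\sqrt{\ep R}.
\end{equation}
Below $R$ runs over the dyadic numbers in $[R_0,2\sigma T]$. Let $V_R=V_1\one_{\{R\le|x|<2R\}}$. Let $\zeta_R=\zeta(x/R)$, where $\zeta\in C_0^\infty(A_1)$, $0\le\zeta\le1$ and $\zeta=1$ for $1\le|x|\le2$. Set
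$$N_R(\la)=\|\hat U(\la)\|_{H^1(A_R)}+T\|\hat F(\la)\|_{L^2(A_R)},\qquad n_R^2=\int N_R(\la)^2d\la.$$
The shells $A_R$ have bounded overlap, so by Plancherel's theorem
\begin{equation}\label{sum}
\sum_Rn_R^2\le CT.
\end{equation}

\step{Estimates at fixed $\la$}
The function $v=\zeta_R\hat U(\la)$ solves
$$(H_0-\la-i/R)v=-V_1v+g,\qquad g=-\zeta_R\hat F-[\Delta,\zeta_R]\hat U-iv/R,$$
and $\|g\|\le CN_R/R$ because $R\le2\sigma T$. We have $V_1v=w_R(\operatorname{sgn}V_1)w_Rv$. Applying $w_RS_R$ to the equation gives $\|w_Rv\|\le\ep\|w_Rv\|+2\sqrt{\ep R}\|g\|$, and therefore
\begin{equation}\label{wv}
\|w_R\zeta_R\hat U\|+\|V_R\hat U\|\le C\sqrt{\ep/R}\;N_R.
\end{equation}
Define $e_R$ by $\hat e_R(\la)=-S_RV_R\hat U(\la)$. By \eqref{kato} and \eqref{wv}, $\|\hat e_R\|\le C\ep N_R$. Using also the equation for $\hat e_R$ we obtain
\begin{equation}\label{eR}
\|\hat e_R\|_{H^2}\le C\sqrt\ep\,N_R,\qquad\|w_R\hat e_R\|\le C\sqrt{\ep/R}\;N_R.
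\end{equation}

\step{Estimates at fixed $t$}
The function $e_R$ is smooth in $t$ with values in $H^2$, tends to zero as $|t|\to\infty$, and solves
\begin{equation}\label{eqeR}
(i\partial_t-H_0)e_R=V_RU-\frac iR\,e_R.
\end{equation}
Hence $\frac d{dt}\|e_R\|^2\le2\|w_Re_R\|\,\|w_R\zeta_RU\|$. We integrate in $t$ and use \eqref{wv}, \eqref{eR} and Plancherel's theorem, which gives $\sup_t\|e_R\|^2\le C\ep n_R^2/R$. The same argument applies to $\partial_te_R$, since $\partial_t$ acts as multiplication by $-i\la$ and $\la\in I'$. By Fourier inversion and \eqref{wv}, $\sup_t\|V_RU\|^2\le C\ep n_R^2/R$ as well. So \eqref{eqeR} yields
\begin{equation}\label{supe}
\sup_t\|e_R(t)\|^2_{H^2}\le C\ep\,n_R^2/R.
\end{equation}

\step{Sum over the shells}
For $0\le t\le T$ put $e=\theta(t/T)^{-1}\sum_R\zeta_Re_R$. By \eqref{eqeR},
$$G=\Big(V_1-\sum_RV_R\Big)u-\frac1{\theta(t/T)}\sum_R\Big([\Delta,\zeta_R]-\frac iR\zeta_R\Big)e_R+\frac{i\theta'(t/T)}{T\theta(t/T)}\,e.$$
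On $B_{2\sigma T}$ we have $V_1-\sum V_R=V_1\one_{B_{R_0}}$, and so
$$\xx|G|\le CR_0\one_{B_{R_0}}|u|+C\sum_R\one_{A_R}\big(|e_R|+|\nabla e_R|\big).$$
Now \eqref{corr1} follows from \eqref{rage}, \eqref{sum} and \eqref{eR}. Finally, by \eqref{supe} and \eqref{sum}, the left side of \eqref{corr2} is bounded by the supremum in $t$ of
$$C\sum_RR\,\|e_R\|_{H^1}\big(\|u\|_{H^1(A_R)}+\|e_R\|_{H^1}\big)\le C\sqrt{\ep T}\sum_Rn_R\|u\|_{H^1(A_R)}+C\ep T,$$
which is at most $C\sqrt\ep\,T$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of proposition \ref{rad}]
Since $\bar u(-t)$ also solves the equation, it is enough to consider $t=T\to+\infty$. By density we may take $f$ as above. Put $\E=\langle f,Hf\rangle>0$. Conservation of energy and \eqref{rage} give
\begin{equation}\label{kinetic}
\int_0^T\|\nabla u\|^2dt=\E T+o(T).
\end{equation}

\step{Lower bound for the virial}
By \eqref{long}, for every $v\in H^1$,
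$$Q^{V_0}_{\psi_T}(v)\ge P_T(v):=\int\Big[\nabla\bar v\,D^2\psi_T\nabla v-\tfrac14\Delta^2\psi_T|v|^2-\tfrac12W|v|^2\Big]dx.$$
The forms $P_T$ are uniformly bounded on $H^1$. Lemma \ref{speed}, \eqref{rage} and \eqref{kinetic} show that $\int_0^TP_T(u)\,dt=\E T+o(T)$. We apply \eqref{virial}, with $H_0$ in place of $H$, to $v=u-e$. Since $|\A_{\psi_T}v|\le C\xx(|v|+|\nabla v|)\one_{B_{2\sigma T}}$, lemma \ref{corr} gives
$$\M_{\psi_T}(u(T))-\M_{\psi_T}(f)\ge2\E T-C\sqrt\ep\,T-o(T).$$
By dominated convergence $\M_{\psi_T}(f)=o(T)$. As $\ep$ is arbitrary,
\begin{equation}\label{vlow}
\liminf_{T\to\infty}T^{-1}\M_{\psi_T}(u(T))\ge2\E.
\end{equation}

\step{Upper bound for the position}
Let $\beta=\nabla\psi_T/2T$ and $b=|\beta|$. The weight $\varrho=\min(|x|,2\sigma T)$ satisfies $2Tb\le\varrho$ and $|\nabla\varrho|\le1$. From
$$\frac d{dt}\|\varrho u\|^2=4\operatorname{Im}\int\varrho\,\bar u\,\nabla\varrho\cdot\nabla u\,dx$$
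we get $\|\varrho u(T)\|\le\|\varrho f\|+2\int_0^T\|\nabla u\|\,dt$. Since $\|\varrho f\|=o(T)$, \eqref{kinetic} implies
\begin{equation}\label{xup}
\limsup_{T\to\infty}\|b\,u(T)\|^2\le\E.
\end{equation}

\step{Weak convergence}
Suppose that $u(T_j)\rightharpoonup g$ in $H^1$, with $T_j\to\infty$. Then $g=E_Ig$ and $\int V|u(T_j)|^2\to\int V|g|^2$, so
$$\|\nabla(u(T_j)-g)\|^2\to\E-\langle g,Hg\rangle.$$
On the other hand,
$$T^{-1}\M_{\psi_T}(u(T))\le2\|bu(T)\|\,\|\nabla(u(T)-g)\|+2\|f\|\,\|b\nabla g\|,$$
and the last term tends to zero by dominated convergence. By \eqref{vlow} and \eqref{xup} we obtain $\E^2\le\E(\E-\langle g,Hg\rangle)$. Since $I\subset(0,\infty)$, this forces $g=0$. Thus $u(T)\rightharpoonup0$ in $H^1$, and consequently $\|Vu(T)\|\to0$ and $\|\nabla u(T)\|^2\to\E$.

\step{Proof of \eqref{rad1} and \eqref{rad2}}
We write $u$ for $u(T)$. The three previous steps give
\begin{equation}\label{pseudo}
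\|\nabla u-i\beta u\|^2=\|\nabla u\|^2-T^{-1}\M_{\psi_T}(u)+\|bu\|^2\to0.
\end{equation}
The field $\beta$ is bounded by $\sigma$, and its derivatives are $O(1/T)$. Taking the divergence in \eqref{pseudo}, and then using \eqref{pseudo} again, we find that $(H-b^2)u\to0$ in $H^{-1}$.

For $z\notin\R$ the function $m=(b^2-z)^{-1}$ is bounded uniformly in $T$, and its first and second derivatives are $O(1/T)$. Hence
$$(H-z)(mu)=u+m(H-b^2)u-[\Delta,m]u=u+o(1)\quad\hbox{in }H^{-1}.$$
This means that $\|(b^2-z)^{-1}u-(H-z)^{-1}u\|\to0$. The functions $(\la-z)^{-1}$, $z\notin\R$, span a dense subspace of $C_0(\R)$. Also $b\le\sigma$ and $u=E_Iu$. Therefore $\|\varphi(b)u-\varphi(\sqrt H)u\|\to0$ for every continuous $\varphi$ on $[0,\infty)$.

The choice $\varphi(k)=k$ in \eqref{pseudo} gives \eqref{rad1}, because $\beta=b\,x/|x|$. Since $b=|x|/2T$ on $B_{\sigma T}$, \eqref{rad2} follows from lemma \ref{speed}.
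\end{proof}

\section{Proof of theorem \ref{main} and examples}\label{ident}

\begin{proof}[Proof of theorem \ref{main}]
We integrate \eqref{virial} with $G=0$, first for $f\in H^2$ and then, by continuity, for $f\in H^1$:
\begin{equation}\label{finiteT}
\int_{-T}^TQ^V_\psi(u)\,dt=\frac12\Big[\M_\psi(u(T))-\M_\psi(u(-T))\Big].
\end{equation}
The left side is the integral in \eqref{identity}. By \eqref{rad1}, as $t\to\pm\infty$,
$$\M_\psi(u(t))=\pm\operatorname{Re}\int\dr\psi\;\bar u(t)\sqrt H\,u(t)\,dx+o(1).$$
Multiplication by $\dr\psi-\psi'(\infty)$ is compact from $H^1$ to $L^2$, and $u(t)\rightharpoonup0$. Hence
\begin{equation}\label{Mlim}
\lim_{t\to\pm\infty}\M_\psi(u(t))=\pm\psi'(\infty)\langle f,\sqrt Hf\rangle=\pm\psi'(\infty)\|f\|^2_{\Hh},
\end{equation}
which proves \eqref{identity}. Next, the continuity equation, applied with the weights $\min(\xx,m)$ as $m\to\infty$, gives
$$\int\xx|u(t)|^2dx=\int\xx|f|^2dx+2\int_0^t\M_{\xx}(u(s))\,ds.$$
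Since $0\le\xx-|x|\le1$, \eqref{moment} follows from \eqref{Mlim}.
\end{proof}

\begin{remark}
The form $\M_\psi$ is bounded on $L^2\times H^1$ and on $H^1\times L^2$, hence on $H^{1/2}$ by interpolation. So \eqref{Mlim} extends to $f\in H^{1/2}\cap\Hc$. The same is true of \eqref{identity}, once the time integral is defined by continuity through \eqref{finiteT}.
\end{remark}

We now check the two examples. In both of them the local averages of $|V_1|$ clearly tend to zero. In case \eqref{exa}, the norm in \eqref{shell} is at most $R\sup_{A_R}|V_1|$, which tends to zero. In case \eqref{exb} we take $V_0=0$ and use the uniform resolvent bound
$$\|(-\Delta-z)^{-1}\|_{L^p\to L^{p'}}\le C|z|^{-\frac1{n+1}},\qquad p=\frac{2(n+1)}{n+3},\quad z\notin[0,\infty).$$
It is due to \cite{KRS} for $n\ge3$; see \cite{Fr} for $n=2$. For $n=1$ it is read off from the kernel. By H\"older's inequality, the norm in \eqref{shell} is at most $C_I\|V\|_{L^{(n+1)/2}(A_R)}$, which tends to zero.

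\section{Proof of theorem \ref{sharp}}\label{secsharp}

We may assume that $h(r)\le\sqrt r$ for large $r$. Let $\nu=(n-2)/2$ if $n\ge2$, and $\nu=1/2$ if $n=1$. For $k\in[1,2]$ set $s_r(k)=\sqrt{\pi kr/2}\,J_\nu(kr)$. Primes denote derivatives in $r$. We have $-s''+qs=k^2s$ with $q=(\nu^2-\frac14)/r^2$. For a constant $\alpha$, uniformly in $k$,
\begin{equation}\label{bessel}
\partial_r^ms_r(k)=\partial_r^m\cos(kr-\alpha)+O(1/r),\qquad m=0,1,2,\quad r\ge1/2.
\end{equation}

\step{The Gelfand--Levitan potential}
Let $\mu$ be a probability measure on $[1,2]$. In this section $(\cdot,\cdot)$ is the scalar product of $L^2(\mu)$, $\Lambda$ is multiplication by $k^2$, and $(\xi\otimes\eta)g=(\eta,g)\xi$. Define
$$K_r=\int_0^rs_y\otimes s_y\,dy,\qquad P=(1+K_r)^{-1},\qquad\Phi=Ps_r,$$
$$a=(s,Ps),\qquad b=(s',Ps),\qquad V(x)=-2a'(|x|).$$
Then $P'=-\Phi\otimes\Phi$, so
\begin{equation}\label{ab}
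a'=2b-a^2,\qquad b'=(s'',Ps)+(s',Ps')-ab,\qquad\Phi'=Ps'-a\Phi.
\end{equation}
The equation for $s$ gives $[\Lambda,K_r]=s\otimes s'-s'\otimes s$, since both sides have the same derivative and tend to zero as $r\to0$. From $[\Lambda,P]=-P[\Lambda,K_r]P$ we get $P\Lambda s=\Lambda\Phi+b\Phi-aPs'$. Differentiating $\Phi'$ once more,
$$\Phi''=q\Phi-P\Lambda s-b\Phi-a'\Phi-aPs'+a^2\Phi=(q-\Lambda-2a')\Phi.$$
For $g\in L^2(\mu)$ put
$$\mathcal Jg(x)=|x|^{-\frac{n-1}2}(\Phi_{|x|},g)\quad(n\ge2),\qquad\mathcal Jg(x)=(\operatorname{sgn}x)(\Phi_{|x|},g)\quad(n=1).$$
The identity $P'=-\Phi\otimes\Phi$ gives $\int_0^\infty|(\Phi_r,g)|^2dr\le(g,g)$, so $\mathcal J$ is bounded from $L^2(\mu)$ to $L^2(\R^n)$.

The functions $r^{-\nu-1/2}s_r$, $K_r$ and $a$ are smooth on $[0,\infty)$. Thus $V$ is locally bounded, and $\mathcal Jg$ is Lipschitz near the origin (and $C^1$ if $n=1$). Consequently the equation for $\Phi$ gives
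\begin{equation}\label{inter}
(-\Delta+V)\mathcal Jg=\mathcal J\Lambda g
\end{equation}
in the sense of distributions on all of $\R^n$. Finally $f=\mathcal J1$ is not zero, because $(\Phi_r,1)>0$ for small $r>0$.

\step{Size of the potential}
We claim that there are constants $C_N$, independent of $\mu$, with the following property. If $r\ge1$ and $\operatorname{supp}\mu$ lies within distance $r^{-3/2}$ of $N$ points $k_1,\dots,k_N\in[1,2]$, then
\begin{equation}\label{claim}
|a'(r)|+|a''(r)|\le\frac{C_N}{2r}.
\end{equation}
By \eqref{ab} and the Cauchy--Schwarz inequality it suffices to show that $(s^{(m)},Ps^{(m)})=O_N(1/r)$ for $m=0,1,2$. Let $\mathcal S\phi=\int_0^r\phi(y)s_y\,dy$. Then $K_r=\mathcal S\mathcal S^*$, so $\|P^{1/2}\mathcal S\|\le1$ and
\begin{equation}\label{varia}
(g,Pg)^{1/2}\le\|g-\mathcal S\phi\|_{L^2(\mu)}+\|\phi\|_{L^2(0,r)}\qquad\hbox{for all }g,\phi.
\end{equation}
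Fix $0\le\omega\in C_0^\infty(0,1)$ with integral $1$. Let $\Omega(\xi)=\int\omega(y)e^{-i\xi y}dy$, $\ell=r/4N$, and
$$\Pi(k)=1-\prod_{j=1}^N\prod_\pm\big(1-\Omega(\ell(k\mp k_j))\big).$$
Since $|1-\Omega(\xi)|\le\min(2,|\xi|)$, we have $\Pi(\pm k)=1+O_N(r^{-1/2})$ on $\operatorname{supp}\mu$. Expanding the product, $\Pi(k)=\int\gamma(y)e^{-iky}dy$, where $\gamma$ is a sum of fewer than $4^N$ signed convolutions of at most $2N$ of the functions $\ell^{-1}\omega(y/\ell)e^{\pm ik_jy}$. Hence $\phi(y)=\gamma(r-y)$ belongs to $C_0^\infty(r/2,r)$ and satisfies
$$\|\phi\|_{L^1}=O_N(1),\qquad\|\phi^{(m)}\|_{L^2}=O_N(r^{-1/2}),\qquad\int\phi(y)e^{\pm iky}dy=e^{\pm ikr}\Pi(\pm k).$$
Together with \eqref{bessel} this gives, uniformly on $\operatorname{supp}\mu$,
$$\mathcal S\big((-1)^m\phi^{(m)}\big)=\int\phi(y)\,\partial_y^ms_y\,dy=s_r^{(m)}+O_N(r^{-1/2}).$$
The claim now follows from \eqref{varia}.

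\step{Choice of the measure}
Let $2\le m_1<m_2<\dots$ be integers. Let $\mu$ be the law of $k$, where
$$k^2=2+\sum_{i\ge1}\epsilon_i2^{-m_i}$$
and the $\epsilon_i$ are independent and uniformly distributed on $\{0,1\}$. This measure has no atoms, and its support lies within $2^{1-m_{j+1}}$ of $2^j$ points. So \eqref{claim} holds with $N=2^j$ for $1\le r\le r_j$, where $r_j=2^{2(m_{j+1}-1)/3}$. We choose the $m_j$ inductively so large that $m_{j+1}-m_j\ge j$ and $h(r_{j-1})\ge C_{2^j}$. Then $|V|+|\nabla V|\le h(|x|)/|x|$ for $|x|>r_0$.

In particular $V$ is bounded. By \eqref{inter}, $\mathcal J$ maps into $H^2$ and $H\mathcal J=\mathcal J\Lambda$. It follows that $E_I\mathcal J=\mathcal J\one_I(\Lambda)$ for every Borel set $I$. Hence $f\in\Hc$ and $f=E_{[2,3]}f$.

For $T_j=2\pi\,2^{m_j}$ we have $e^{\pm iT_jk^2}\to1$ uniformly on $\operatorname{supp}\mu$. Therefore $u(\pm T_j)=\mathcal Je^{\mp iT_j\Lambda}1\to f$ in $H^2$. By \eqref{finiteT}, the integral in \eqref{identity} tends to zero along $T_j$, whereas $\|f\|_{\Hh}>0$. \hfill$\Box$

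\medskip

If $\mu$ is a point mass, then \eqref{claim} holds with $N=1$ for all $r\ge1$. This gives the positive eigenvalue, of Wigner--von Neumann type, mentioned in the introduction.

\section{Proof of theorem \ref{lower}}\label{seclower}

Both parts use the change of variable $t=sR$ and the formula
\begin{equation}\label{sojourn}
\int_{|s|<K}\int_{[0,1/4s^2)}\la\,d\mu_f(\la)\,ds=\int\min\big(2K\la,\sqrt\la\big)\,d\mu_f(\la).
\end{equation}
The right side increases to $\|f\|_{\Hh}^2$ as $K\to\infty$.

\step{Proof of {\rm(a)}}
Let $q_R(v,w)=\int_{B_R}(\nabla\bar v\cdot\nabla w+V\bar vw)\,dx$, which is a nonnegative form. Fix $s\neq0$ and $0\le\Lambda<1/4s^2$, and let $u_1$ be the solution with datum $f_1=E_{[0,\Lambda]}f$. By lemma \ref{speed} with $c=0$, we have $\|u_1(sR)\|_{H^1(|x|>R)}\to0$ as $R\to\infty$. So at time $t=sR$ both $q_R(u,u_1)$ and $q_R(u_1,u_1)$ tend to $\langle f_1,Hf_1\rangle$. Since $q_R(u,u)\ge2\operatorname{Re}q_R(u,u_1)-q_R(u_1,u_1)$, letting $\Lambda\uparrow1/4s^2$ gives
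$$\liminf_{R\to\infty}q_R(u(sR),u(sR))\ge\int_{[0,1/4s^2)}\la\,d\mu_f.$$
Fatou's lemma on $|s|<K$ and \eqref{sojourn} prove \eqref{lowera}.

Assume now that $V\to0$. If $f\in\Hc$, then $R^{-1}\int_{|t|<KR}\int V|u|^2\to0$ by \eqref{rage}, so the same argument works without this term. Otherwise $\phi=E_{\{\la\}}f\neq0$ for some $\la$, and $\phi$ is the limit in $H^1$ of $(2T)^{-1}\int_{-T}^Te^{i\la t}u\,dt$. Then $\int\int_{B_R}|\nabla u|^2=\infty$ as soon as $\nabla\phi\not\equiv0$ on $B_R$, and there is nothing to prove.

\step{Proof of {\rm(b)}}
Fix $s\neq0$. By \eqref{rad1},
$$\int_{B_R}|\dr u(sR)|^2dx=\|\one_{B_R}\sqrt H\,u(sR)\|^2+o(1).$$
We apply \eqref{rad2} to the datum $\sqrt Hf$, with continuous functions approximating $\one_{[0,1/2|s|)}$ from above and from below. Since $\mu_f$ has no atoms, the right side tends to $\int_{[0,1/4s^2)}\la\,d\mu_f$. Dominated convergence on $|s|<K$ and \eqref{sojourn} give \eqref{lowerb}. \hfill$\Box$

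\section{Proof of theorem \ref{equal}}\label{secequal}

In this section $V$ satisfies \eqref{rep}. For $0<\delta\le1$ choose a smooth radial $\psi$ with $\dr^2\psi\ge0$, $\dr\psi=|x|$ on $B_1$, and $\dr\psi=1+\delta$ outside $B_2$. The function $\psi^R=R\psi(x/R)$ is convex, $D^2\psi^R$ is $R^{-1}$ times the identity on $B_R$, and $|\Delta^2\psi^R|\le C_\delta|x|^{-3}\one_{\{|x|>R\}}$. By \eqref{rep} the potential term in $Q^V_{\psi^R}$ is nonnegative. Hence
\begin{equation}\label{Qlow}
Q^V_{\psi^R}(v)\ge\frac1R\int_{B_R}|\nabla v|^2dx-C_\delta\int_{|x|>R}\frac{|v|^2}{|x|^3}dx.
\end{equation}
The next lemma controls the last term, in every dimension, beyond the region where the potential is comparable to the energy.

\begin{lem}\label{far}
There are $C_0,C$, depending only on $n$, with the following property. For $\la>0$ let $L(\la)$ be the least $L\ge C_0\la^{-1/2}$ such that $V\le\la/2$ a.e.\ outside $B_{L/2}$. If $f=E_{[\la,4\la]}f$ and $R\ge L(\la)$, then
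$$\frac1R\int\!\!\int_{B_R}|\nabla u|^2dx\,dt+\la R^2\int\!\!\int_{|x|>R}\frac{|u|^2}{|x|^3}dx\,dt\le C\sqrt\la\,\|f\|^2.$$
\end{lem}

\begin{proof}
Take $U,F$ as in \eqref{cut} with $T\ge4/\la$, so that $\hat U(\tau)$ is supported in $3\la/4\le\tau\le5\la$. The quantities
$$X=\sup_{r\ge R}\frac1r\int\!\!\int_{B_r}\!|\nabla U|^2,\quad Y=\sup_{r\ge R}\frac1{r^3}\int\!\!\int_{B_r}\!|U|^2,\quad Z=\sup_{r\ge R}\frac1r\int\!\!\int_{B_{2r}\setminus B_r}\!|U|^2$$
are finite, and $\int\int_{|x|>r}|x|^{-3}|U|^2\le CZ/r^2$ for $r\ge R$.

Take $\delta=1$, so that $|\M_{\psi^r}(u)|\le4\sqrt\la\|f\|^2$. We multiply \eqref{virial} by $\theta(t/T)^2$, integrate by parts in $t$ and use \eqref{Qlow}. This gives
$$X\le C\sqrt\la\,\|f\|^2+CZ/R^2.$$
The Poincar\'e inequality $\int_{B_r}|v|^2\le C\int_{B_{2r}\setminus B_r}|v|^2+Cr^2\int_{B_{2r}}|\nabla v|^2$ gives
$$Y\le CX+CZ/R^2.$$
Next let $\zeta$ be a cutoff supported in $B_{4r}\setminus B_{r/2}$ and equal to $1$ on $B_{2r}\setminus B_r$, with $|\nabla\zeta|\le C/r$. On its support $\tau-V\ge\la/4$. Testing $(\tau-H)\hat U=\hat F$ against $\zeta^2\hat U$ we get
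$$\la\|\zeta\hat U\|^2\le C\int_{B_{4r}}\big(|\nabla\hat U|^2+r^{-2}|\hat U|^2\big)dx+C\la^{-1}\|\hat F\|^2.$$
Since $\int\|F\|^2dt\le C\|f\|^2/T$, integration in $\tau$ yields
$$\la Z\le C(X+Y)+O(1/T).$$
If $C_0$ is large, then $\la R^2\ge C_0^2$ allows us to absorb the terms $Z/R^2$. We obtain $X+\la Z\le C\sqrt\la\|f\|^2+O(1/T)$, and we let $T\to\infty$.
\end{proof}

The lemma excludes positive eigenvalues. Since $V\ge0$, it follows that $\Hc=L^2$. It also gives an orthogonality property. Let $u_j$ be the solution with datum $f_j=E_{[4^j,4^{j+1})}f$. The functions $\one_{B_R}\nabla u_j$ belong to $L^2_{t,x}$, and their Fourier transforms in time are supported in the intervals $[4^j,4^{j+1}]$. Therefore, for finite sums,
\begin{equation}\label{orth}
\int\!\!\int_{B_R}\Big|\nabla\sum_ju_j\Big|^2dx\,dt=\sum_j\int\!\!\int_{B_R}|\nabla u_j|^2dx\,dt.
\end{equation}

\step{Proof of \eqref{limit} for a dense set of data}
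Let $f=E_If$ with $I\subset(0,\infty)$ compact. By lemma \ref{far}, $\int\int_{|x|>R}|x|^{-3}|u|^2\to0$ as $R\to\infty$. So theorem \ref{main}, applied with $\psi^R$, and \eqref{Qlow} give
$$\limsup_{R\to\infty}\frac1R\int\!\!\int_{B_R}|\nabla u|^2dx\,dt\le(1+\delta)\|f\|^2_{\Hh}.$$
Since $\delta$ is arbitrary and $|\dr u|\le|\nabla u|$, \eqref{limit} follows from \eqref{lowerb}.

These data are dense in the spaces of the theorem, and the square roots of the two expressions in \eqref{limit} are seminorms in $f$. It remains only to bound these seminorms on the dense set, uniformly in $R$ (for $n=2$, in $R\ge1$).

\step{The case $n\ge3$}
We argue as in \cite{BRV,VV}. The matrix $D^2\xx$ is at least $\xx^{-3}$ times the identity, and
$$-\Delta^2\xx=(n-1)(n-3)\xx^{-3}+6(n-3)\xx^{-5}+15\xx^{-7}\ge0.$$
Thus \eqref{identity} with $\psi=R\langle x/R\rangle$ gives \eqref{upper} with $C=2^{3/2}$.

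\step{The case $n=2$}
Since $\rho\le2$, we have $L(\la)\le C(1+\la^{-1/\rho})$. We apply lemma \ref{far} to $f_j$ with the radius $\max(R,L(4^j))$ and use \eqref{orth}. For $R\ge1$ this gives
$$\frac1R\int\!\!\int_{B_R}|\nabla u|^2dx\,dt\le C\sum_j\big(1+L(4^j)\big)2^j\|f_j\|^2\le C\|f\|^2_{\Hh}+C\|f\|^2_{\dot H_V^{1/2-1/\rho}}.$$

\step{The case $n=1$}
By \eqref{orth} it suffices to prove that, for $f=E_{[\la,4\la]}f$,
\begin{equation}\label{oned}
\sup_x\int|\partial_xu(t,x)|^2dt\le C\sqrt\la\,\|f\|^2
\end{equation}
with an absolute constant. Take $U,F$ as in lemma \ref{far}. Let $v$ be the real or the imaginary part of $\hat U(\tau)$, and $g$ the same part of $\hat F(\tau)$. Then $v\in H^2(\R)$ and $v''+(\tau-V)v=g$.

As in \cite{CD}, consider $\mathcal F=(v')^2+(\tau-V)v^2$, which tends to zero at $\pm\infty$. We have $d\mathcal F=2gv'dx-v^2dV$, and $V$ is monotone on each half--line. Integrating from $x$ to $+\infty$ if $x>0$, and to $-\infty$ if $x<0$, we find $\mathcal F\le2\|g\|\|v'\|$ almost everywhere.

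There is a closed interval $J\subset[-L(\la),L(\la)]$, containing $0$, such that $V\ge\tau$ a.e.\ on $J$ and $V\le\tau$ a.e.\ outside $J$. So $(v')^2\le2\|g\|\|v'\|$ outside $J$ and, by continuity, at its endpoints.

On $J$ write $v=v_1+v_2$, where $v_2$ solves the same equation as $v$ with $v_2(0)=v_2'(0)=0$. Then $|v_2'|\le C_{V,\la}\|g\|$ on $J$. Moreover
$$(v_1v_1')'=(v_1')^2+(V-\tau)v_1^2\ge0,\qquad\big((v_1')^2\big)'=2(V-\tau)v_1v_1'.$$
Hence $|v_1'|$ is first nonincreasing and then nondecreasing on $J$, and its maximum is attained at an endpoint. Altogether,
$$\sup_x|\partial_x\hat U(\tau,x)|^2\le C\|\hat F(\tau)\|\,\|\partial_x\hat U(\tau)\|+C_{V,\la}\|\hat F(\tau)\|^2.$$
We have $\int\|F\|^2dt\le C\|f\|^2/T$ and $\int\|\partial_xU\|^2dt\le CT\la\|f\|^2$. Integrating in $\tau$ and letting $T\to\infty$ gives \eqref{oned}. \hfill$\Box$

\section{Proof of theorem \ref{plane}}\label{secplane}

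The potential is a descending staircase. On each step we choose the energy so that the regular radial solution vanishes at the outer edge of the step. It then has a very small amplitude further out.

\step{The potential}
Let $\chi:\R\to[0,1]$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Let $L_1=10$ and $h_j=L_j^{-\rho}$, where $L_{j+1}\ge L_j^2$ and $h_{j+1}\le h_j/16$. Put
$$V(x)=\sum_{j\ge1}h_j\chi(|x|-L_j),\qquad V^j(x)=\sum_{i<j}h_i\chi(|x|-L_i),\qquad m_j=\sum_{i\ge j}h_i.$$
Then $V$ is smooth with bounded derivatives, nonincreasing in $|x|$, and $0<V\le C\xx^{-\rho}$. On $B_{L_j}$ we have $V=V^j+m_j$, and outside $B_{L_j+1}$ we have $V\le h_j/15$.

For $j\ge2$ let $\kappa_j^2$ be the first Dirichlet eigenvalue of $-\Delta+V^j$ in $B_{L_j}$. Since $V^j$ vanishes outside $B_{L_j/2}$, we have $0<\kappa_j\le C/L_j$. Put $\la_j=m_j+\kappa_j^2$, and let $\phi_j$ be the radial solution of
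$$-\Delta\phi_j+V\phi_j=\la_j\phi_j\ \hbox{ in }\R^2,\qquad\phi_j(0)=1.$$
In $B_{L_j}$ this is the ground state. It is positive there, vanishes on the boundary, and depends only on $L_1,\dots,L_j$.

Keep $L_1,\dots,L_{j-1}$ fixed and let $L_j\to\infty$. Then $\phi_j$ converges in $C^1_{\rm loc}$ to the radial solution of $\Delta\phi=V^j\phi$, $\phi(0)=1$. This solution is not constant on any ball about the origin, because $V^j(0)>0$. Recalling that $\rho<2$, we can therefore choose each $L_j$ so large that $\kappa_j^2\le h_j/2$ and, with $\ell_j=\log L_j$,
\begin{equation}\label{choice}
\int_{B_{1/j}}|\nabla\phi_j|^2dx\ge\frac1{\ell_j},\qquad\sup_{B_1}\phi_j\le\ell_j,\qquad\int_0^{L_j}V^j\phi_j\,r\,dr\le\ell_j.
\end{equation}
In particular $h_j\le\la_j\le2h_j$, and the intervals $I_j=[\la_j/2,2\la_j]$ are disjoint.

\step{Amplitude at infinity}
For $r\le L_j$ we have $r\phi_j'(r)=\int_0^r(V^j-\kappa_j^2)\phi_j\,s\,ds$. By \eqref{choice}, $r\phi_j'\le\ell_j$, so $0\le\phi_j\le2\ell_j^2$ on $[0,L_j]$. The same formula then gives $L_j|\phi_j'(L_j)|\le C\ell_j^2$. Thus
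$$a_j:=L_j\,\phi_j'(L_j)^2\le C\ell_j^4/L_j.$$
The function $y=\sqrt r\,\phi_j$ solves $y''+py=0$, where $p=q+1/4r^2$ and $q=\la_j-V$. It satisfies $y(L_j)=0$ and $y'(L_j)^2=a_j$. Since $|p|\le C$ on $[L_j,L_j+1]$, we have $y^2+(y')^2\le Ca_j$ at $r=L_j+1$. For larger $r$ the function $q$ is nondecreasing, with values in $[\la_j/2,\la_j]$, and
$$\big((y')^2+py^2\big)'=p'y^2\le\frac{q'}q\big((y')^2+py^2\big).$$
Hence $(y')^2+py^2\le Ca_j$ there, which implies
\begin{equation}\label{ampl}
r\big(\phi_j'(r)^2+\la_j\phi_j(r)^2\big)\le Ca_j\qquad\hbox{for }r\ge L_j+1.
\end{equation}

\step{Lower bound for the smoothing constant}
Let $K_j$ be the best constant in the inequality
$$\int\!\!\int_{B_{1/j}}|\nabla e^{-itH}f|^2dx\,dt\le K_j\|f\|^2,\qquad f=E_{I_j}f.$$
It is finite by lemma \ref{far}. Put $v=\chi(|x|/N-1)\phi_j$ and $g=(H-\la_j)v$. For $N$ large, \eqref{ampl} gives
$$\|v\|^2\le CNa_j/\la_j,\qquad\|g\|^2\le Ca_j/N.$$
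With $\Gamma=\sqrt{\la_j}/N$ we have
$$E_{I_j}v=i\int_0^\infty e^{-\Gamma t}e^{-it(H-\la_j)}E_{I_j}(g-i\Gamma v)\,dt.$$
By the Cauchy--Schwarz inequality,
$$\int_{B_{1/j}}|\nabla E_{I_j}v|^2dx\le\frac{K_j}{2\Gamma}\|g-i\Gamma v\|^2\le\frac{CK_ja_j}{\sqrt{\la_j}}.$$
On the other hand, the spectral theorem gives $\|\nabla(1-E_{I_j})v\|\le C_j\|g\|$, which tends to zero as $N\to\infty$. Since $v=\phi_j$ on $B_{1/j}$, \eqref{choice} implies
\begin{equation}\label{Kj}
K_j\ge\frac{c\sqrt{\la_j}\,L_j}{\ell_j^5}\ge\frac{c\,\la_j^{s_0}}{\ell_j^5},\qquad s_0=\frac12-\frac1\rho<0.
\end{equation}

\step{The initial datum}
Choose $f_j=E_{I_j}f_j$ with $\|f_j\|^2\le2/K_j$, such that the corresponding solution satisfies $\int\int_{B_{1/j}}|\nabla u_j|^2=1$. Let $f=\sum_{j\ge2}f_j$. By \eqref{Kj}, for every $s>s_0$,
$$\|f\|^2_{\dot H^s_V}\le C_s\sum_jL_j^{-\rho(s-s_0)}(\log L_j)^5<\infty.$$
In particular $f\in L^2$. Its spectral support is bounded, so $f\in H^m$ for every $m$.

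Suppose that $\one_{B_R}\nabla u\in L^2_{t,x}$ for some $R>0$. The part of this function with time frequencies in $I_j$ is $\one_{B_R}\nabla u_j$. Plancherel's theorem then gives $\sum_j\int\int_{B_R}|\nabla u_j|^2<\infty$. This is impossible, because every term with $j>1/R$ is at least $1$. \hfill$\Box$

\end{document}
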